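\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Sphere eversion of the lowest polynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sphere eversion, polynomial immersion, ruled surfaces}

\begin{document}
\begin{abstract}
The sphere can be turned inside out by polynomial maps with two quadratic coordinates and one cubic coordinate, and none of these degrees can be lowered. We give a three-line formula of this kind, in which every point moves along a straight line at constant speed. The same degrees also suffice for an eversion with exactly the fourteen topological events of Morin's model.
\end{abstract}
\maketitle

\section{Introduction}

Let $\vec R=(X,Y,Z)$ run over the unit sphere $S^2$. An \emph{eversion} is a continuous path of immersions $\vec r=(x,y,z):S^2\to\mathbb R^3$ from an embedding whose oriented normal points inwards, such as $-\vec R$, to one whose normal points outwards, such as $\vec R$. Eversions exist by Smale's theorem \cite{smale}. They have been constructed with drawings \cite{phil,cherit,sauv}, by numerical minimization of the bending energy \cite{sull}, and with equations, first by Morin \cite{morin}. Ap\'ery found an algebraic halfway model, and in an appendix to that paper Morin encoded an eversion by its topological events \cite{apery}. His sequence is
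\begin{equation}\label{code}
D_0,\ D_0,\ T_+,\ T_+,\ \{Q\text{ and five }D_1\},\ T_-,\ T_-,\ D_2,\ D_2
\end{equation}
(see Appendix C for the symbols). Its length, fourteen, is reported as the least possible \cite{sull,bb}. We neither use nor reprove that statement.

The work closest to ours is that of A. and W. Bednorz \cite{bb}, who combined explicit formulas with this simple topology. They evert a cylinder through ruled surfaces and then close it up by maps containing quotients, fractional powers and exponentials. Weierstrass approximation turns any eversion into a polynomial one, but gives no bound on the degree, and we know of no earlier determination of the degree that is needed. We find it exactly.

\begin{theorem}\label{main}
Let $d_1\le d_2\le d_3$. An eversion whose coordinates are, at every moment, polynomials in $X,Y,Z$ of degrees at most $d_1,d_2,d_3$ exists if and only if
\[
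d_1\ge2\quad\text{and}\quad d_3\ge3 .
\]
In degrees $(2,2,3)$ there is a generic eversion from $-\vec R$ to $\vec R$, polynomial also in time, whose events are exactly the fourteen events \eqref{code}.
\end{theorem}

We begin with the shortest formula of degrees $(2,2,3)$. We then explain why lower degrees fail, and finally build the eversion with fourteen events. Both constructions grow out of the ruled surfaces of \cite{bb}. The calculations and the longer proofs are collected in the Appendices.

\section{Cubic eversion}

For $0<\mu\le1/2$ and $t\in\mathbb R$ consider
\begin{equation}\label{cubic}
\begin{aligned}
x&=(t+\mu/4)X-(Z+t)Y,\\
y&=(t-\mu/4)Y+(Z+t)X,\\
z&=(Z+t)\bigl(Z+\mu(X^2-Y^2)\bigr)+\mu tXY .
\end{aligned}
\end{equation}

\begin{proposition}\label{imm}
The map \eqref{cubic} is an immersion of $S^2$ for all $t\in\mathbb R$ and $0<\mu\le1/2$.
\end{proposition}

The proof is in Appendix A. From now on we write $W=X+iY$ and $w=x+iy$. As $t\to\pm\infty$, the map $\vec r/t$ tends to
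\[
(w,z)=\bigl((1+i)W,\ Z+\mu(X^2-Y^2+XY)\bigr),
\]
which is the restriction of an orientation preserving diffeomorphism of $\mathbb R^3$. Hence for large $|t|$ the map \eqref{cubic} is an embedding, with inward normal if $t<0$ and outward normal if $t>0$. For fixed $\mu$ it is therefore an eversion, and it is linear in time.

To make the ends exactly round, let $-1\le\tau\le1$ and $c=1-\tau^2$. Substitute $t=\tau/c$ and $\mu=c/2$, multiply $z$ by $c$, and multiply $w$ by $c(1-i)/2$. With $L=\tau+cZ$ this gives
\begin{equation}\label{round}
\begin{aligned}
w&=\tfrac{1-i}{2}\Bigl[(\tau+iL)W+\tfrac{c^2}{8}\bar W\Bigr],\\
z&=ZL+\tfrac c2\bigl[L(X^2-Y^2)+\tau XY\bigr].
\end{aligned}
\end{equation}
This map is an immersion for $|\tau|<1$ by Proposition \ref{imm}, and it equals $\pm\vec R$ at $\tau=\pm1$. So a single polynomial formula describes the whole process.

\section{Lower degrees}

Suppose that one coordinate, say $z$, has degree at most one throughout a path of immersions. It is never constant, because a closed surface cannot be immersed in a plane. So it has a unique maximum on $S^2$, which moves continuously. The oriented normal at that point is vertical, and thus it points always up or always down. For an embedding, up at the highest point means outwards. Such a path is therefore not an eversion. Ch\'eritat \cite{cherit} notes the corresponding fact for height preserving immersions.

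The remaining case is the following.

\begin{proposition}\label{quad}
There is no eversion all of whose coordinates have degree at most two.
\end{proposition}

Call a chord of $S^2$ \emph{double} if its two ends have the same image. To an immersion and a direction parallel to no double chord we attach a winding number, which distinguishes the two kinds of embeddings. The quadratic part of a quadratic map parametrizes a Steiner surface, and such a surface classically has pinch points. These points give directions in which an immersion cannot have a double chord. By a parity argument one such direction can be followed from one end of the path to the other, so the winding number cannot change. The details are in Appendix B. Together with Section 2 this proves the first assertion of Theorem \ref{main}.

\section{Fourteen events}

We use the ruled surface
\begin{equation}\label{ruled}
w=(t+ih)e^{i\phi}+pe^{-i\phi},\qquad z=h(\cos2\phi+b)+\tfrac t2\sin2\phi,
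\end{equation}
where $(h,\phi)\in\mathbb R\times S^1$, along the path
\begin{equation}\label{rpath}
t=\tau,\qquad p=1-\tau^2,\qquad b=-\tau/2,\qquad -1\le\tau\le1 .
\end{equation}
This is the family of \cite{bb} with $n=2$ and $q=1/2$, turned by $45^\circ$. It contains eleven of the events \eqref{code}. We need to know that all of them are stable, so we derive them in Appendix D.

To fit this surface into a cubic sphere, put $\zeta=t+iZ$ and
\begin{equation}\label{fam}
\begin{gathered}
w=\zeta W+\eta w_1,\qquad z=Z^2+\eta z_1,\qquad w_1=\kappa\bar W-i\nu W,\\
z_1=bZ+\kappa\bigl(2\re(\zeta W^2)+Z\re W^2+\tfrac t2\im W^2\bigr).
\end{gathered}
\end{equation}
The degrees are at most $(2,2,3)$. For $\eta=0$ this map covers twice the part $z\ge0$ of the round sphere
\begin{equation}\label{base}
|w|^2=G(z),\qquad G(z)=(t^2+z)(1-z).
\end{equation}
A small $\eta$ separates the two layers. If $t$ is small as well, the layers are joined by a narrow neck, which under magnification becomes \eqref{ruled}.

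Choose a small $\epsilon>0$, and then a small $\delta>0$ depending on $\epsilon$. The \emph{central stage} is \eqref{fam} with
\begin{equation}\label{central}
t=\epsilon\tau,\quad \eta=\epsilon(1-\tau^2)+\delta,\quad \kappa=1,\quad\nu=0,\quad b=-\tau/2,
\end{equation}
for $-1\le\tau\le1$. It has the eleven events in the neck and one more $D_1$ near the poles. After $\tau=1$ we keep
\begin{equation}\label{later}
t=\epsilon,\qquad\eta=\delta,\qquad\nu=-(1-\epsilon^2)(1+2b)/4,
\end{equation}
and move $(\kappa,b)$ linearly through the rows of Table \ref{tab}.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
&$\kappa$&$b$&events since the previous row\\
\hline
end of the central stage&$1$&$-1/2$&\\
\hline
poles moved apart&$1$&$-\epsilon^{-2}$&none\\
\hline
surface of revolution&$0$&$-\epsilon^{-2}$&none\\
\hline
embedded sphere&$0$&$1/2$&$D_2$\\
\hline
\end{tabular}
\caption{The stages which follow \eqref{central}.}\label{tab}
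\end{table}

The last row has the form
\begin{equation}\label{rev}
w=\bigl(\epsilon+i(Z+n)\bigr)W,\qquad z=Z^2+2lZ,\qquad 0<l\le n,
\end{equation}
with $l=\delta/4$ and $n=\delta(1-\epsilon^2)/2$. We move $(l,n)$ linearly to $(2,2)$, and then interpolate linearly to $\vec r=\vec R$. These last two steps consist of embeddings. All the claims about events are proved in Appendix E.

The other half comes from the symmetry
\[
w^*(iW,-Z)=-iw(W,Z),\qquad z^*(iW,-Z)=z(W,Z).
\]
It preserves the degrees, exchanges the moments $\tau$ and $-\tau$ of the central stage, and takes $\vec R$ to $-\vec R$. We obtain an eversion with the events \eqref{code}.

No event occurs at a junction of two stages, so time can be reparametrized to make the path smooth. Finally we approximate its coefficients, together with their derivatives, by polynomials in time with the same end values. The events survive (Appendix C), and Theorem \ref{main} follows.

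\section{Summary}

The degrees $(2,2,3)$ are necessary and sufficient for a polynomial eversion. They are attained by \eqref{cubic}, which is linear in time, by \eqref{round}, which has round ends, and by the path of Section 4, which has Morin's fourteen events. We do not claim that the first two have only fourteen events. In the third, the constants $\epsilon$ and $\delta$ are shown to exist but are not estimated numerically. Our lower bound concerns polynomials, and we leave open whether quotients of quadratic polynomials can evert the sphere.

\appendix

\section{Smoothness of the cubic map}

Put $H=Z+t$ and $p=\mu/4\le1/8$. In this Appendix $\zeta=t+iH$, so that $w=\zeta W+p\bar W$. At the poles $dw=\zeta\,dW+p\,d\bar W$, which is invertible because $|\zeta|^2=t^2+(t\pm1)^2\ge1/2>p^2$.

Elsewhere write $W=\rho e^{i\phi}$, $\rho^2=1-Z^2$, $C=\cos2\phi$ and $S=\sin2\phi$. Then $z=ZH+\mu\rho^2(HC+tS/2)$ and $dw=W\omega$, where
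\begin{align*}
\omega={}&\bigl[-(H+pS)+i(t-pC)\bigr]d\phi\\
&+\rho^{-2}\bigl[-Z(t+pC)+i\bigl(\rho^2-Z(H-pS)\bigr)\bigr]dZ .
\end{align*}
Differentiating $z$ gives
\[
dz-\mu\rho^2(2S\re\omega+C\im\omega)=K\rho^2d\phi+U\,dZ,
\]
with
\[
K=\mu p(1+S^2),\qquad U=H+\theta Z,\qquad\theta=1-\mu(HC-tS-pCS).
\]
Here $0<K\le1/8$ and $|\theta-1|\le\mu(|\zeta|+p/2)$. At a singular point the kernel must be spanned by $(d\phi,dZ)=(U,-K\rho^2)$, and $\omega=0$ becomes
\begin{align}
U(H+pS)&=KZ(t+pC),\label{a1}\\
U(t-pC)&=K\bigl(\rho^2-Z(H-pS)\bigr).\label{a2}
\end{align}
We show that this system has no solution.

Suppose first that $|\zeta|\ge\sqrt2$. With $D=|\zeta|^2-p^2$ and $E=H+pS$, the two equations imply
\[
UD=K\rho^2(t+pC),\qquad ZD=\rho^2E .
\]
Since $D>|\zeta|+p$, we get $|U|\le1/8$, $ZE\ge0$ and $|(\theta-1)Z|\le|E|/2$. The identity $U+pS=E+Z+(\theta-1)Z$ now yields $|E|/2+|Z|\le1/4$. Hence $|H|\le5/8$ and $|t|\le7/8$, which contradicts $|\zeta|\ge\sqrt2$.

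So $|\zeta|<\sqrt2$, and therefore $1/4\le\theta\le7/4$. Multiply \eqref{a1} by $1+\theta$, subtract \eqref{a2} multiplied by $\theta$, and substitute $H=U-\theta Z$ and $t=U-(1+\theta)Z$. The result is
\begin{equation}\label{a3}
U^2+p\alpha U+K\bigl[\theta-(1+2\theta)UZ+PZ^2-p\beta Z\bigr]=0,
\end{equation}
where
\[
\alpha=\theta C+(1+\theta)S,\qquad\beta=(1+\theta)C-\theta S,\qquad P=1+\theta+2\theta^2 .
\]
We have $(1+2\theta)^2\le3P$ and $\beta^2\le2P$. In our range of $\theta$ the Cauchy inequality also gives
\[
\alpha^2\le\bigl(\theta^2+\tfrac12(1+\theta)^2\bigr)(C^2+2S^2)\le4\theta(1+S^2).
\]
Completing squares, we find
\begin{align*}
\tfrac12U^2+p\alpha U&\ge-\tfrac12p^2\alpha^2\ge-\tfrac12K\theta,\\
\tfrac12U^2-K(1+2\theta)UZ&\ge-\tfrac32K^2PZ^2\ge-\tfrac12KPZ^2,\\
\tfrac12PZ^2-p\beta Z&\ge-p^2 .
\end{align*}
So the left side of \eqref{a3} is at least $K(\theta/2-p^2)>0$. This contradiction proves Proposition \ref{imm}.

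\section{Quadratic maps}

\subsection*{The winding number}
Let $f:S^2\to\mathbb R^3$ be a smooth immersion and $v$ a unit vector. On the disc $\Delta_v=\{m\perp v:|m|\le1\}$ define the secant map, as in Hopf's proof of the theorem on turning tangents:
\[
a(m)=\frac{f(m+\lambda v)-f(m-\lambda v)}{2\lambda},\qquad\lambda=\sqrt{1-|m|^2}.
\]
It extends continuously to the boundary circle by $a(m)=df_m(v)\ne0$.

Call $v$ \emph{admissible} if $a$ has no zero. In that case the planes $a(m)^\perp$, oriented by their normals $a(m)$, form a trivial bundle over $\Delta_v$. Along the boundary, the projection of $df_m(v\times m)$ to $a(m)^\perp$ does not vanish, because $f$ is an immersion. Let $e(f,v)$ be its winding number in a trivialization over $\Delta_v$, as $m$ goes once around in the direction $v\times m$.

The integer $e$ is constant along continuous paths of admissible pairs $(f,v)$. For $f=\pm\vec R$ we have $a=\pm v$ and $e=\pm1$. For an embedding every $v$ is admissible. Moreover, every smooth embedding is isotopic to $\vec R$ or to $-\vec R$, according to the direction of its normal \cite{alex,diff}. Hence
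\begin{equation}\label{ends}
e(f,v)=\begin{cases}+1&\text{for an embedding with outward normal,}\\-1&\text{for an embedding with inward normal.}\end{cases}
\end{equation}

\subsection*{Admissible directions}
A quadratic map of $S^2$ can be written uniquely as
\[
f(\vec R)=f_0+A\vec R+\tfrac12B(\vec R,\vec R),
\]
where $A$ is linear and $B$ is a traceless symmetric bilinear map with values in $\mathbb R^3$. Then $a(m)=Av+B(m,v)$.

Let $V$ be the three-dimensional manifold of orthonormal pairs $(u,v)$. If $f$ is an immersion and $B(u,v)=0$ for some $(u,v)\in V$, then $v$ is admissible. Indeed, $a$ is constant on the segments of $\Delta_v$ parallel to $u$. Each such segment reaches the boundary, where $a\ne0$.

The equation $B(u,v)=0$ is invariant under the group of order eight generated by $(u,v)\mapsto(-u,v)$ and $(u,v)\mapsto(v,u)$. This group acts freely on $V$.

As an example, let $B^*(u,v)$ consist of the three entries above the diagonal of $M=uv^T+vu^T$. The matrix $M$ has eigenvalues $1,-1,0$, with eigenvectors $u+v$, $u-v$, $u\times v$. So $B^*(u,v)=0$ exactly when these three vectors lie along the coordinate axes. This gives $24$ pairs, that is, three orbits. The zeros are regular, because infinitesimal rotations of a diagonal matrix with distinct eigenvalues produce all symmetric matrices with zero diagonal.

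\subsection*{Proof of Proposition \ref{quad}}
Suppose that $f_t$, $0\le t\le1$, is a quadratic eversion. Immersions and embeddings form open sets, so we may assume that the coefficients are smooth in $t$. Extend $B_t$ to $-1\le t\le0$ by the segment from $B_{-1}=B^*$ to $B_0$. No immersion is needed on this added interval.

Now add one small traceless $B'$ to all the $B_t$. The map $B'\mapsto B'(u,v)$ is onto $\mathbb R^3$ for each $(u,v)\in V$. By Sard's theorem we can therefore arrange that $0$ is a regular value of $B_t(u,v)$ on $[-1,0]\times V$, on $[0,1]\times V$, and on the slices $t=-1,0,1$. For small $B'$ the path $f_t$ is still an eversion, and there are still three orbits of zeros at $t=-1$.

Over each of the two intervals the orbits of zeros form a compact one-dimensional manifold, whose boundary lies over the ends. The first interval shows that the number of orbits at $t=0$ is odd. Hence, over the second interval, some arc joins $t=0$ to $t=1$. Lift this arc to $[0,1]\times V$. Along the lift $v$ is admissible for $f_t$, so $e(f_t,v)$ is constant. This contradicts \eqref{ends}.

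\section{Topological events}

We use the notation of \cite{apery,bb}. A smooth family $\vec r_\tau$ of immersions of a surface in a three-manifold is \emph{generic} if the following hold.
\begin{itemize}
\item The track $(\vec r_\tau,\tau)$ is self-transverse.
\item The time $\tau$ is a Morse function on the surface of double points and on the curve of triple points, and no further sheet passes through any of the critical points.
\item No such critical point and no quadruple point occurs at an end of the time interval.
\end{itemize}
A critical point of index $0,1,2$ on the double surface is an event $D_0,D_1,D_2$: the birth, reconnection or death of double curves. A minimum or maximum on the triple curve is an event $T_+$ or $T_-$. A quadruple point is an event $Q$. Events at different places may be simultaneous. At a fixed time, the events are exactly the points where the normals of the sheets are linearly dependent.

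By compactness and the implicit function theorem, a small smooth perturbation of a generic family of spheres is generic and has the same events, slightly displaced. The same holds over a compact part of the target, provided that its preimages stay in a compact set on which the maps are immersions. It also holds when the target varies in a smooth family of manifolds.

\section{Events of the ruled surface}

We show that \eqref{ruled} along \eqref{rpath} is a generic family with the events
\[
D_0,\ T_+,\ T_+,\ \{Q\text{ and four }D_1\},\ T_-,\ T_-,\ D_2 .
\]
The substitution $(h,\phi,\tau)\to(-h,\phi+\pi/2,-\tau)$ turns $(w,z)$ into $(-iw,z)$, so we take $\tau\ge0$.

The differential $dw$ has a kernel only where $h=-p\sin2\phi$, and the kernel is $dh=(p\cos2\phi-t)d\phi$. On it $dz=J(\cos2\phi)\,d\phi$, where
\begin{equation}\label{J}
J(C)=2p-tC-(pC-t)(C-b)=p(2-C^2+bC)+\tau^2/2 .
\end{equation}
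Since $J>0$ on $[-1,1]$, the surface is immersed.

\subsection*{Tangencies}
Two points with the same image lie on different rulings. Write them as $\phi=\psi\pm\gamma$, $h=h_0\pm k\sin\gamma$ with $0<\gamma<\pi$, and put $c=\cos\gamma$, $C=\cos2\psi$. Exchanging the points replaces $(\psi,c,k)$ by $(\psi+\pi,-c,-k)$.

The difference of the two values of $w$ is $2ie^{i\psi}\sin\gamma\,(t+ih_0+kc-pe^{-2i\psi})$. It vanishes when $h_0=-p\sin2\psi$ and $E_1=0$, where
\[
E_1=kc-pC+t,\qquad E_2=k(C-b)-c(2p-tC).
\]
The difference of the values of $z$ is then $-2E_2\sin\gamma$. So tangencies are the solutions of $E_1=E_2=0$ at which the Jacobi matrix in $(k,c,\psi)$ has rank less than two.

The minor in $(k,c)$ is $-c(2p-tC)-k(C-b)$. If it vanishes together with $E_2$, then $k(C-b)=c(2p-tC)=0$. By $E_1=0$ and \eqref{J}, $2p-tC=J(C)>0$. Hence $c=0$ and $pC=t$, which forces $p>0$. The matrix is now
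\[
\begin{pmatrix}0&k&2p\sin2\psi\\ C-b&-(2p-tC)&-2k\sin2\psi\end{pmatrix}.
\]

If $C\ne b$, then $k=0$, and the rank drops only for $C=1$, $t=p$. This is one pair of points, at $\tau_0=(\sqrt5-1)/2$. Eliminating $k$ near it gives
\[
c^2\,\frac{2p-tC}{C-b}+p(1-\cos2\psi)=p-t .
\]
The left side has a nondegenerate minimum in $(c,\psi)$, and the right side has negative derivative in $\tau$. This is a $D_2$.

If $C=b$, then $pb=t$, so $\tau=0$ and $C=0$. The rank drops exactly for $k^2=2$, which gives four pairs of points. Eliminating $\psi$ near them gives
\[
c(k^2-2)+\tau k\bigl(\tfrac32+c^2\bigr)+O(\tau^2)=0,
\]
so each of them is a $D_1$.

\subsection*{Triple and quadruple points}
Put $u=e^{i\phi}$ and $\Lambda=bp-t/2=-\tau(1+p)/2$. A preimage of $(x,y,z)$ has $h=\im(w\bar u)+p\sin2\phi$, and its angle $\phi$ is a common root of
\begin{align*}
P_1&=p\cos2\phi-x\cos\phi-y\sin\phi+t,\\
P_2&=\Lambda\sin2\phi+(1+b)y\cos\phi+(1-b)x\sin\phi-z .
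\end{align*}
Conversely, each common root gives a preimage. At $\tau=1$, $P_1$ has at most two roots.

At $\tau=0$, three roots of $P_2$ force $x=y=z=0$. Four sheets meet there, with $\phi_j=\pi/4+j\pi/2$. Their tracks have the tangent hyperplanes
\[
-\tau\sin2\phi_j+y\cos\phi_j+x\sin\phi_j-z=0 .
\]
These four are independent, and any three of them remain independent at $\tau=0$. This is a generic $Q$.

Now let $0<\tau<1$. The coefficients of $u^2$ in $P_1$ and $P_2$ are $p/2$ and $\Lambda/2i$. So $P_1$ and $P_2$ are not proportional, and there is no quadruple point.

Take three distinct points of the unit circle, with elementary symmetric functions $e_1=A+iB$, $e_3=e^{i\chi}$ and $e_2=e_3\bar e_1$. Then $A,B,\chi$ are local coordinates on the set of such triples. A real trigonometric polynomial of degree at most two, with coefficient $a$ at $u^2$, vanishes on the triple exactly when it equals
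\[
u^{-2}(u^3-e_1u^2+e_2u-e_3)(au-\bar a\bar e_3).
\]
Comparing coefficients for $P_1$ and $P_2$ determines $z$ and gives
\[
\bar w=p(e_1+\bar e_3),\quad t=p\re e_2,\quad(1+b)y-i(1-b)x=i\Lambda(e_1-\bar e_3).
\]
Passing from values at three distinct points to coefficients is an invertible linear operation, so it does not affect transversality. Eliminating $w$ and putting $r=t/p$ leaves
\begin{gather*}
(1-r/2)A=-(1+r/2+\tau)\cos\chi,\qquad(1+r/2)B=(1-r/2-\tau)\sin\chi,\\
r=A\cos\chi+B\sin\chi .
\end{gather*}

Since $|e_1|\le3$, we have $r\le3$. If $r\ge2$, then $|\cos\chi|\le3/5$ and $B\sin\chi\le0$, so $r\le9/5$, a contradiction. Thus $r<2$, and $A=\alpha\cos\chi$, $B=\beta\sin\chi$ with
\[
\alpha=-\frac{1+r/2+\tau}{1-r/2}<-1<\beta=\frac{1-r/2-\tau}{1+r/2}<1 .
\]
The one remaining equation is
\begin{equation}\label{trip}
(\beta-\alpha)\cos^2\chi=\beta-r=\frac{1-\tau-3r/2-r^2/2}{1+r/2}.
\end{equation}
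The case $\sin\chi=0$ would give $r=\alpha<0$. So a triple point fails to be transverse only if $\chi=\pm\pi/2$ and $\beta=r$.

The last numerator in \eqref{trip} has negative derivative in $\tau$ and exactly one zero $\tau_1$. There $0<r<1$, so $0<\tau_1<\tau_0$. For $\chi=\pi/2$ the cubic with the given symmetric functions is
\[
(u+i)\bigl(u^2-i(1+\beta)u-1\bigr).
\]
It does have three distinct roots on the unit circle, because $0<\beta<1$. For $\chi=-\pi/2$ the roots are their negatives. By \eqref{trip} both triples are nondegenerate maxima of $\tau$, that is, events $T_-$.

Finally, no tangency lies at a triple point. Such a triple point would not be transverse, so it would occur at $\tau_1$, when there are no tangencies. The family is therefore generic.

\section{Events of the closed surface}

\subsection*{Magnifying the gap between the layers}
For the family \eqref{fam} define
\begin{equation}\label{Theta}
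\Theta=\frac{G(z)-|w|^2}{\eta}=G'(Z^2)z_1-2\re(\zeta W\bar w_1)-\eta\bigl(z_1^2+|w_1|^2\bigr).
\end{equation}
The last expression makes sense also for $\eta=0$. The map $F=(w,z,\Theta)$ takes $S^2$ into the hypersurface
\[
\mathcal N=\{G(z)-|w|^2=\eta\Theta\}\subset\mathbb C\times\mathbb R^2 .
\]
Since $G$ has simple roots, these hypersurfaces form a smooth family of three-manifolds, including at $\eta=0$. For $\eta\ne0$, forgetting $\Theta$ is a diffeomorphism $\mathcal N\to\mathbb R^3$ which takes $F$ to $\vec r$.

By Appendix C it is therefore enough to find the events of $F$ for $\delta=0$, along \eqref{central} and Table \ref{tab}. The maps $\vec r$ then have the same events for all sufficiently small $\delta>0$.

\subsection*{The case $\eta=0$}
Here $\mathcal N$ is the product of the sphere \eqref{base} and a line. The map $(\zeta W,Z^2)$ takes each open hemisphere diffeomorphically onto the part $z>0$ of that sphere. So, off the equator, $F$ consists of two graphs and has no triple points.

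Put $\xi=Z^2$ and $\psi=\arg w$, so that $W^2=(1-\xi)e^{2i\psi}\bar\zeta/\zeta$. The two graphs differ by $2ZN$, where $ZN$ is the part of \eqref{Theta} which is odd in $Z$ at fixed $\psi$. Using $G'=1-t^2-2\xi$ and
\[
(Z-it/2)\bar\zeta^2=-Z^3-\tfrac i2(t^3+3tZ^2),
\]
we find
\begin{equation}\label{N}
N=\sigma(1-\xi)-s\xi-\kappa(1-\xi)\Bigl[\frac{\xi G'}{t^2+\xi}\cos2\psi+2(t^2+2\xi)\sin2\psi\Bigr],
\end{equation}
where $\sigma=2\nu+b(1-t^2)$ and $s=b(1+t^2)$. Write the bracket as $m(\xi)\cos(2\psi-\vartheta(\xi))$ with $m>0$. Tangencies are the zeros of $N$ at which $dN=0$.

For $t\ne0$ the map $F$ is an immersion on the equator exactly when
\begin{equation}\label{equator}
N(0,\psi)=\sigma-2\kappa t^2\sin2\psi\ne0 .
\end{equation}
At the poles $N=-s$, and near them $1-\xi=|w|^2/(1+t^2)+O(|w|^4)$. So when $s$ crosses zero at nonzero speed, the poles give an event $D_1$ if $|\sigma|<\kappa m(1)$, and an event $D_0$ or $D_2$ if $|\sigma|>\kappa m(1)$.

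\begin{lemma}\label{lem}
Let $0\le t\le1/10$ and $\kappa\ge0$. There is no tangency with $0<\xi<1$ in either of the following cases:
\begin{enumerate}
\item[(a)] $\sigma s\ge0$, $\kappa=1$ and $|\sigma|\le1/2$;
\item[(b)] $\sigma s>0$ and $|\sigma|\le2t^2|s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We need three properties of $m$.

First, $m'>0$ for $0<\xi\le2t^2$. Indeed, there $\xi G'/(t^2+\xi)$ is positive, and its logarithmic derivative is at least $1/(6t^2)-2/(1-5t^2)>0$.

Second, $m>1/2$ for $\xi\ge2t^2$. Indeed, there $\xi/(t^2+\xi)\ge2/3$, and the Cauchy inequality gives $1=(G'+t^2+2\xi)^2\le(\frac94+\frac14)m^2$.

Third, $(1-\xi)m/\xi$ has negative derivative on $(0,1)$. To see this, write
\[
(m/\xi)^2=g^2+4(2+t^2/\xi)^2,\qquad g=\frac{1+t^2}{t^2+\xi}-2\ge-1 .
\]
Since $g'=-(g+2)^2/(1+t^2)$, we have $(g^2)'\le8$. The second summand is nonincreasing and at least $16$. Hence $(\log(m/\xi))'\le1/4$, while $(\log(1-\xi))'\le-1$.

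Changing the sign of $N$ if necessary, assume $\sigma,s\ge0$. At a tangency $\kappa\sin(2\psi-\vartheta)=0$, so $\xi$ is a multiple root of one of the functions
\[
N_\pm=\sigma(1-\xi)-s\xi\pm\kappa(1-\xi)m .
\]
By the third property $N_+/\xi$ has negative derivative, so its roots are simple. A root of $N_-$ satisfies $\kappa m+s\xi/(1-\xi)=\sigma$. This implies $\xi\le2t^2$, by the second property in case (a) and directly in case (b). There the left side has positive derivative by the first property, so this root is simple too.
\end{proof}

\subsection*{The central stage}
Let $\delta=0$ and $\epsilon\to0$ in \eqref{central}. We distinguish three ranges of $Z$.

(i) The maps $F$ converge smoothly to the family with $t=\eta=0$, $\kappa=1$ and $\sigma=s=-\tau/2$. In this limit the preimage of the origin is the equator. Off the equator the limit is an immersion, and by Lemma \ref{lem}(a) its only event is a $D_1$ at the poles, at $\tau=0$. So outside any fixed small neighbourhood of the origin, $F$ is an immersion with just this one event when $\epsilon$ is small.

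(ii) Near the origin $G'\ne0$, so $w$ and $\Theta+\eta$ are coordinates on $\mathcal N$. With $\phi=\arg W$, formulas \eqref{fam} and \eqref{Theta} give
\begin{align*}
w&=(t+iZ)e^{i\phi}+\eta e^{-i\phi}+O_3,\\
\Theta+\eta&=Z(\cos2\phi+b)+\tfrac t2\sin2\phi+O_3,
\end{align*}
where $O_3$ denotes smooth functions vanishing to third order at $Z=t=\eta=0$. The main terms are homogeneous of degree one in $(Z,t,\eta)$. Put $Z=\epsilon h$ and divide both coordinates by $\epsilon$. Then $F$ converges smoothly, for bounded $h$, to \eqref{ruled} along \eqref{rpath}. Moreover,
\begin{equation}\label{proper}
\bigl|\,|w|-|ZW|\,\bigr|\le2\epsilon,
\end{equation}
so bounded parts of the rescaled target have preimages with bounded $h$. Thus the eleven events of Appendix D persist. For each fixed bound on $|Z|/\epsilon$ and small $\epsilon$, this range contains no other event and no singular point.

(iii) If further events or singular points existed for a sequence $\epsilon_j\to0$, then by (i) and (ii) they would occur at $Z=Z_j$ with $Z_j\to0$ and $|Z_j|/\epsilon_j\to\infty$. By \eqref{proper}, all preimages of such a point have $|Z|/|Z_j|\to1$. Rescale by $|Z_j|$ in place of $\epsilon_j$. Along a subsequence, $F$ converges smoothly near $h=\pm1$ to \eqref{ruled} with $t=p=0$ and some $|b|\le1/2$. This limit consists of the two embedded graphs $\pm|w|(b-\cos2\psi)$, which meet transversally. It has no event or singular point, and neither do nearby maps, a contradiction.

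So for small $\epsilon$ the central stage is generic, with exactly twelve events. Fix such an $\epsilon\le1/10$.

\subsection*{The rows of the table}
For $\delta=0$ we have $\eta=0$ along Table \ref{tab}, and $\sigma=-(1-\epsilon^2)/2$ by \eqref{later}. Hence \eqref{equator} holds throughout. Lemma \ref{lem}(a) applies between the first two rows, and Lemma \ref{lem}(b) between the second and third. On both segments $s<0$, so there is no event at the poles either.

On the last segment $N=\sigma(1-\xi)-s\xi$. It has one simple root in $(0,1)$ for $s<0$, and none for $s\ge0$. The only event is the $D_2$ at the poles when $s=0$.

\subsection*{Unfolding the sphere}
It remains to check that \eqref{rev} is an embedding whenever $0<l\le n$. The map is regular at the poles, and it takes each parallel diffeomorphically onto a horizontal circle of squared radius
\[
P(Z)=\bigl(\epsilon^2+(Z+n)^2\bigr)(1-Z^2).
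\]
If $l\ge1$, then $dz/dZ>0$ on $(-1,1)$, and we are done.

If $l<1$, two parallels have the same height only when $Z=-l\pm k$ with $0<k\le1-l$. The quotient $\bigl(P(-l+k)-P(-l-k)\bigr)/2k$ is an affine function of $k^2$. At $k=1-l$ it is positive, since $P(-1)=0$. At $k=0$ it equals
\[
P'(-l)=2(n-l)(1-l^2)+2l\bigl(\epsilon^2+(n-l)^2\bigr)>0 .
\]
So it is positive in between, and the map is injective. The same inequality shows that the map is regular on $Z=-l$, the only parallel where $dz/dZ=0$.

In the final interpolation to $\vec R$, the height $z$ is a function of $Z$ with positive derivative, and $w=\lambda(Z)W$ with $\re\lambda>0$. These maps are embeddings as well.

\end{document}
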